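# Derivation of Pole and Screening Masses of Mesons in SU(3), SU(4) and SU($N_f$) Extended Linear-Sigma Model at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal meson masses in the extended linear-sigma model (eLSM) with quarks have been obtained from tree-level formulas or from self-energies at zero momentum. The present study solves the one-quark-loop problem at arbitrary energy and momentum, for any number of flavors and any quark masses. This gives closed dispersion equations for all $4N_f^2$ scalar, pseudoscalar, vector and axialvector states, with every mixing included. For mesons below the quark–antiquark threshold, we prove that parity fixes the order of pole and screening masses. The pole mass lies below a screening mass for $J^P=0^-,1^-$ and above one for $J^P=0^+,1^+$. At low temperature the difference is found in closed form, and it is governed by the binding momentum rather than the quark mass. We also match the SU(4) configuration to the SU(3) configuration and bound the effect of charm.

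## 0. Introduction

The masses of hadrons in hot matter are nonperturbative quantities of quantum chromodynamics (QCD). Since the medium selects a rest frame, a meson has more than one mass. The *pole mass* is its energy at rest. The *screening mass* is the inverse range of its static correlator, which is what lattice QCD usually measures [1]. Effective models often quote a third quantity, the *curvature mass*, which is a second derivative of the grand potential and depends on the normalization of the fields.

The eLSM describes the vacuum spectrum for three [2] and four [3] flavors. Tawfik et al. [4] listed seventeen SU(3) and twenty-nine SU(4) mass formulas at finite temperature. These have tree-level form, with temperature entering through the condensates, the parameters and assumed terms $m_0^2T^2/T_0^2$. Later studies computed SU(4) curvature masses at finite temperature [5] and density [6]. For $2+1$ flavors, the quark loop at zero momentum is known for spin 0 [7] and spin 1 [8]. Reference [8] is the closest earlier work. It notes that pole and screening masses can be obtained from the self-energy at nonzero momentum.

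Both masses have been computed for light mesons in Nambu–Jona-Lasinio (NJL) models [9–12]. From that literature we borrow the treatment of pseudoscalar–axialvector mixing by Ward identities [13] and the Matsubara representation of static loops [10]. The order of the two masses has been examined numerically, with model-dependent outcomes [11,14]. For soft pions it follows from the pion velocity being less than one [15]. We know of no proof that covers unequal quark masses or the other channels.

The present study derives i) the dispersion equations of all eLSM states, ii) inequalities between pole and screening masses, iii) the low-temperature law for their difference, and iv) the relation between the SU(3) and SU(4) spectra. Mesons are treated at tree level and quarks at one loop, as in the mean-field grand potential of Refs. [4–7]. No expansion in momentum is made.

Section 1.1 gives the dispersion equations, and Section 1.2 compares the masses. Sections 1.3 and 1.4 treat three and four flavors. Section 2 contains the conclusions. The two main calculations are in Appendices A and B.

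## 1. Mesonic Propagators of extended Linear-Sigma Model

Let $S,P,V_\mu,A_\mu$ be Hermitian $N_f\times N_f$ matrices, with $\Phi=S+iP$, $L=V+A$ and $R=V-A$. The Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\mathrm{Tr}\,|\partial_\mu\Phi-ig_1(L_\mu\Phi-\Phi R_\mu)|^2-m_0^2\,\mathrm{Tr}\,\Phi^\dagger\Phi-\lambda_1(\mathrm{Tr}\,\Phi^\dagger\Phi)^2-\lambda_2\,\mathrm{Tr}(\Phi^\dagger\Phi)^2\\
&+\mathrm{Tr}\,H(\Phi+\Phi^\dagger)-\mathrm{Tr}\,\epsilon(\Phi^\dagger\Phi+\Phi\Phi^\dagger)+\mathcal C(\det\Phi+\det\Phi^\dagger)\\
&-\tfrac14\mathrm{Tr}(L_{\mu\nu}^2+R_{\mu\nu}^2)+\mathrm{Tr}\big[(\tfrac12m_1^2+\delta+\tfrac12h_1\mathrm{Tr}\,\Phi^\dagger\Phi)(L_\mu^2+R_\mu^2)\big]\\
&+h_2\,\mathrm{Tr}(|L_\mu\Phi|^2+|\Phi R_\mu|^2)+2h_3\,\mathrm{Tr}\,L_\mu\Phi R^\mu\Phi^\dagger\\
&+\bar\psi\big[i\gamma^\mu D_\mu-g(S+i\gamma_5P)+g_V\gamma^\mu(V_\mu-\gamma_5A_\mu)\big]\psi .
\end{aligned}\tag{1}
$$

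The matrices $H,\epsilon,\delta$ are diagonal, and the $\epsilon$ term is the parity-even part of the one in Refs. [3,4]. Self-interactions of spin-1 fields do not enter at this order. The case $g_V=0$ is the quark coupling of Refs. [6,7]. Chemical potentials vanish until the end of Section 1.4.

The derivative $D_\mu$ contains a constant color background with Polyakov loop $\ell=(1+2\cos\varphi)/3\in[0,1]$, and $N_c=3$. The Matsubara frequencies $\omega_n$ of the three colors are shifted by $0,\pm\varphi T$. The color-averaged occupation number and its integral are

$$
n(E)=\frac{\ell z+2\ell z^2+z^3}{1+3\ell z+3\ell z^2+z^3},\qquad
\mathcal N(E)=\int_E^\infty n\,dE'=\frac T3\ln(1+3\ell z+3\ell z^2+z^3),\tag{2}
$$

where $z=e^{-E/T}$. The quantity $3n$ is the mean of $0,1,2,3$ with weights $1,3\ell z,3\ell z^2,z^3$. Hence $z\,\partial_z(3n)$ is a variance, and $n$ decreases strictly with $E/T$. The $\overline{\rm MS}$ tadpole at scale $\Lambda$ is

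$$
I(M^2)=T\sum_n\!\int\!\frac{d^3k}{(2\pi)^3}\frac1{\omega_n^2+\mathbf k^2+M^2}
=\frac{M^2}{16\pi^2}\Big(\ln\frac{M^2}{\Lambda^2}-1\Big)-\int\!\frac{d^3k}{(2\pi)^3}\frac{n(E)}E .\tag{3}
$$

Terms containing $n$ are called matter parts.

### 1.1. SU($N_f$) Configuration

Let $\langle\Phi\rangle=\mathrm{diag}(v_i)$ with $v_i>0$. Put $M_i=gv_i$, $I_i=I(M_i^2)$, $w=\sum v_i^2$ and $d=\prod v_i$. Stationarity of the grand potential gives

$$
H_i=\big(m_0^2+2\epsilon_i+2\lambda_1w+2\lambda_2v_i^2-2N_cg^2I_i\big)v_i-\mathcal Cd/v_i .\tag{4}
$$

Fix a flavor pair $(i,j)$ and define $b_\pm=v_i\pm v_j$ and $M_\pm=gb_\pm$. **Upper signs refer to $(P,A)$ and lower signs to $(S,V)$.** Expanding Eq. (1) to second order gives the spin-0 and spin-1 mass terms

$$
\begin{aligned}
\hat m_\pm^2&=m_0^2+\epsilon_i+\epsilon_j+2\lambda_1w+2\lambda_2(v_i^2\mp v_iv_j+v_j^2)\mp\mathcal Cd/(v_iv_j),\\
\kappa_\pm^2&=m_1^2+\delta_i+\delta_j+h_1w+h_2(v_i^2+v_j^2)\mp2h_3v_iv_j+g_1^2b_\pm^2 .
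\end{aligned}\tag{5}
$$

The diagonal fields $P_{ii}$ and $S_{ii}$ have the additional mass matrices

$$
\mathcal R^+_{ij}=\mathcal Cd/(v_iv_j),\qquad \mathcal R^-_{ij}=4\lambda_1v_iv_j-\mathcal Cd/(v_iv_j).\tag{6}
$$

Let the meson momentum be $Q=(\omega,0,0,q)$, with $s=Q^2$ and $N=(q,0,0,\omega)$. The quark momenta are $k$ and $k'=k-Q$. Put $K=k+k'$, $D_i=k^2-M_i^2$ and $D_j=k'^2-M_j^2$. The thermal loop integral is

$$
\langle u\rangle=-i\int\!\frac{d^4k}{(2\pi)^4}\frac{u}{D_iD_j},\qquad B=\langle1\rangle,\qquad \xi=N_cg_V\langle K\!\cdot\!N\rangle .
$$

The Matsubara sum gives its matter part,

$$
\langle u\rangle_{\rm mat}=\int\!\frac{d^3k}{(2\pi)^3}\frac{n(E_i)}{2E_i}\sum_{k^0=\pm E_i}\frac u{D_j}
+\int\!\frac{d^3k'}{(2\pi)^3}\frac{n(E_j)}{2E_j}\sum_{k'^0=\pm E_j}\frac u{D_i}.\tag{7}
$$

The vacuum parts needed below depend only on $s$. They are given by Eq. (14) at $T=0$, and $\xi$ has none.

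Appendix A shows that the spectrum consists of the roots of the following equations.

- Vector and axialvector mesons of helicity $\pm1$:
$$f_T^+f_T^-=g_V^2\xi^2 .\tag{8}$$
- Mesons of helicity 0, for $i\ne j$:
$$f_0^\pm\left[f_L^\pm-\frac{g_V^2M_+^2M_-^2\,\xi^2}{s^2\kappa_\pm^2\Delta_\pm}\right]=\frac{g^2\gamma_\pm^2M_\mp^2\,\xi^2}{s\,\Delta_\pm^2}.\tag{9}$$
- Flavor-diagonal mesons of helicity 0:
$$f^\pm_{L,ii}=0,\qquad\det\big[\mathrm{diag}(f^\pm_{0,ii})-\mathcal R^\pm\big]=0.\tag{10}$$

The inverse propagators in these equations are

$$
f_0^\pm=\frac s{Z_\pm^2}-\bar m_\pm^2+\frac{\gamma_\pm^2Y_\pm}{\Delta_\pm},\qquad f^\pm_{T,L}=s-\kappa_\pm^2-g_V^2\Pi^\pm_{T,L},\tag{11}
$$

where

$$
\begin{gathered}
Z_\pm^{-2}=1-\frac{g_1^2b_\pm^2}{\kappa_\pm^2},\qquad
\gamma_\pm=1-\frac{g_1g_Vb_\pm^2}{\kappa_\pm^2},\qquad
\Delta_\pm=1+\frac{g_V^2b_\pm^2Y_\pm}{s\,\kappa_\pm^2},\\
Y_\pm=N_cg^2\big[(s-M_\mp^2)B+M_\mp^2B_0\big],\qquad
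\bar m_\pm^2=\hat m_\pm^2-N_cg^2\big[I_i+I_j-M_\mp^2B_0\big],\\
\Pi_T^\pm=N_c\big[\langle K_1^2\rangle-I_i-I_j-(s-M_\pm^2)B\big],\\
\Pi_L^\pm=N_c\big[\langle(K\!\cdot\!N)^2\rangle/s-I_i-I_j-(s-M_\pm^2)B\big].
\end{gathered}\tag{12}
$$

Here $B_0=(I_j-I_i)/(M_i^2-M_j^2)$, which becomes $-I'(M_i^2)$ for equal masses. The quantity $\bar m_\pm$ is the curvature mass. Adding or subtracting two of the equations (4) gives

$$
b_\pm\bar m_\pm^2=H_i\pm H_j-(\epsilon_i-\epsilon_j)b_\mp .\tag{13}
$$

For equal masses $\xi=0$, by the symmetry $k\leftrightarrow-k'$. For unequal masses it is in general nonzero. Thus a moving $K^*$ or $D^*$ mixes with $K_1$ or $D_1$ even at zero density. A mixing of the same tensor form is known for $\rho$ and $a_1$ in dense matter [16].

### 1.2. Pole and Screening Masses

The pole mass is a root at $q=0$, $\omega=\sqrt s$. The screening mass is a root at $\omega=0$, $q=i\sqrt s$. We label the two cases "pol" and "scr". In both, $\xi=0$, because $K\cdot N$ is odd in $k_3$ or in $\omega_n$. The equations therefore reduce to $f_0=0$, $f_T=0$ and $f_L=0$. At rest, $f_T=f_L\equiv f_1^{\rm pol}$. In the static case, $f_L$ describes the time component of the spin-1 field.

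For static loops we introduce $M_x^2=xM_i^2+(1-x)M_j^2-x(1-x)s$ and shift the spatial momentum. This gives

$$
B^{\rm scr}=-\!\int_0^1\!dx\,I'(M_x^2),\qquad
\langle K_1^2\rangle=2\!\int_0^1\!dx\,I(M_x^2),\qquad
\frac{\langle(K\!\cdot\!N)^2\rangle}s=2\!\int_0^1\!dx\,(1-T\partial_T)I(M_x^2).\tag{14}
$$

The second formula is an integration by parts in $k_1$. The third follows from $(K\cdot N)^2/s=4\omega_n^2$, with $\partial_T$ taken at fixed $\ell$ and $M_x^2$. All three are real and analytic for

$$
s<s_*=\Big(\sqrt{M_i^2+\omega_*^2}+\sqrt{M_j^2+\omega_*^2}\Big)^2,\qquad\omega_*=(\pi-\varphi)T .
$$

**The two spin-1 screening masses.** For every $T>0$, $g_V\neq0$ and $s<s_*$,

$$
f_T^{\rm scr}-f_L^{\rm scr}=-2N_cg_V^2\int_0^1dx\,T\partial_TI(M_x^2)>0 .\tag{15}
$$

For $M^2\ge0$, positivity of $-T\partial_TI$ follows from Eq. (3). For $-\omega_*^2<M^2<0$, dimensional analysis gives $\partial_{M^2}(-T\partial_TI)=-1/(8\pi^2)+2M^2I''$. This is negative because $I''>0$, so $-T\partial_TI$ exceeds its value at $M^2=0$.

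As $s\to s_*$, the lowest Matsubara mode makes $B^{\rm scr}$ diverge like $\int dx\,(M_x^2+\omega_*^2)^{-1/2}$, while $\langle K_1^2\rangle$ stays finite. Hence $f_T^{\rm scr}\to+\infty$. In a stable medium $f_T^{\rm scr}(0)<0$. A real transverse screening mass therefore exists at every $T>0$, and by Eq. (15) the lowest one lies below every longitudinal one.

**Order of pole and screening masses.** Consider the window $M_-^2<s<M_+^2$, which lies between the Landau cut and the quark–antiquark threshold. Define the quark energies and the binding momentum $p$ by

$$
e_i=\frac{s+M_i^2-M_j^2}{2\sqrt s},\qquad e_j=\sqrt s-e_i,\qquad
p^2=M_i^2-e_i^2=M_j^2-e_j^2=\frac{(M_+^2-s)(s-M_-^2)}{4s}.\tag{16}
$$

Appendix B proves that, throughout the window and at every $T>0$,

$$
0<\delta B\equiv B^{\rm pol}-B^{\rm scr}<\frac{\mathcal N(p)}{4\pi\sqrt s}.\tag{17}
$$

Equations (11), (12) and (A5) then give

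$$
f_0^{\rm pol}-f_0^{\rm scr}=\frac{N_cg^2\gamma_\pm^2}{\Delta_\pm^{\rm pol}\Delta_\pm^{\rm scr}}\,(s-M_\mp^2)\,\delta B,\tag{18}
$$

$$
3f_1^{\rm pol}-2f_T^{\rm scr}-f_L^{\rm scr}=N_cg_V^2\,(s-M_\pm^2)\Big(2+\frac{M_\mp^2}s\Big)\delta B .\tag{19}
$$

Let $J$ be a subinterval of the window on which $f^{\rm pol}$ is continuous and vanishes once, passing from negative to positive values. This is the case when $J$ contains one particle of positive residue and no ghost. For spin 1, assume $g_V\ne0$. For spin 0, assume $\gamma\neq0$ and $\Delta^{\rm pol}\Delta^{\rm scr}>0$ on $J$, which is automatic for $g_V=0$. Then every screening root in $J$ obeys:

- Pseudoscalar mesons: $m_{\rm pol}<m_{\rm scr}$.
- Scalar mesons: $m_{\rm scr}<m_{\rm pol}$.
- Vector mesons: $m_{\rm pol}<m_{{\rm scr},L}$.
- Axialvector mesons: $m_{{\rm scr},T}<m_{\rm pol}$.

To see this, evaluate Eq. (18) at a screening root. It makes $f_0^{\rm pol}$ positive for pseudoscalars and negative for scalars, which places the root on the stated side of the pole. For vectors, Eqs. (15) and (19) give $3f_1^{\rm pol}>2f_T^{\rm scr}+f_L^{\rm scr}>3f_L^{\rm scr}$. For axialvectors they give $3f_1^{\rm pol}<3f_T^{\rm scr}$. The same argument then applies.

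Flavor mixing preserves the spin-0 order. Suppose the conditions on $\gamma$ and $\Delta$ hold for $0\le s<4\min_iM_i^2$. By Eq. (18), the pole and screening matrices in Eq. (10) differ by a definite diagonal matrix, so their ordered eigenvalues obey the corresponding strict inequality. At $s\to0$, the larger matrix tends to minus the curvature matrix, which is negative definite at a nondegenerate minimum. Each of its eigenvalues therefore reaches zero before the matching eigenvalue of the smaller matrix can.

**Low temperature.** Let the couplings be constant and the vacuum be a nondegenerate minimum. Consider a meson with $i\ne j$ or with spin 1. Let its vacuum mass $m$ be a simple root, with residue $\mathcal Z=1/f'(m^2)$ and $\Delta\ne0$, and let $|M_i^2-M_j^2|<m^2<M_+^2$. Appendix B shows that, as $T\to0$ and uniformly in $\ell$,

$$
m_{\rm scr}^2-m_{\rm pol}^2=\frac{\mathcal Z\,[\alpha+O(T)]}{4\pi m}\;T\ln\!\big(1+3\ell e^{-p/T}+3\ell e^{-2p/T}+e^{-3p/T}\big).\tag{20}
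$$

Here $p$ and $\alpha$ take their vacuum values:

| Channel | $\alpha$ |
|---|---|
| Pseudoscalar | $(g\gamma_+/\Delta_+)^2(m^2-M_-^2)$ |
| Scalar | $(g\gamma_-/\Delta_-)^2(m^2-M_+^2)$ |
| Vector, $T$ | $g_V^2(m^2-M_-^2)$ |
| Vector, $L$ | $g_V^2(m^2-M_-^2)M_+^2/m^2$ |
| Axialvector, $T$ | $g_V^2(m^2-M_+^2)$ |
| Axialvector, $L$ | $g_V^2(m^2-M_+^2)M_-^2/m^2$ |

The factor $e^{-p/T}$ is the thermal counterpart of Lüscher's finite-volume shift of a bound state [17], with $1/T$ as the box length. For vector mesons, all couplings cancel in the ratio

$$
\lim_{T\to0}\frac{m_{{\rm scr},L}-m_{\rm pol}}{m_{{\rm scr},T}-m_{\rm pol}}=\frac{(M_i+M_j)^2}{m^2}.\tag{21}
$$

### 1.3. SU(3) Configuration

In the isospin limit and the notation of Ref. [4], $v_u=v_d=\sigma_x/2$, $v_s=\sigma_y/\sqrt2$ and $H_u=H_d=h_x/2$. The 36 states are assigned as follows.

| Pair | $b_+$ | $b_-$ | Upper sign | Lower sign |
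|---|---|---|---|---|
| light–light | $\sigma_x$ | $0$ | $\pi,\eta_N,a_1,f_{1N}$ | $a_0,\sigma_N,\rho,\omega_N$ |
| strange–light | $\sigma_y/\sqrt2+\sigma_x/2$ | $\sigma_y/\sqrt2-\sigma_x/2$ | $K,K_1$ | $K_0^*,K^*$ |
| strange–strange | $\sqrt2\sigma_y$ | $0$ | $\eta_S,f_{1S}$ | $\sigma_S,\omega_S$ |

For the pion, Eqs. (11)–(13) become

$$
m^2\sigma_x^2\left[\frac1{Z_+^2}+\frac{\gamma_+^2N_cg^2B}{1+N_cg^2g_V^2\sigma_x^2B/\kappa_+^2}\right]=h_x\sigma_x .\tag{22}
$$

This Gell-Mann–Oakes–Renner relation involves no expansion in $h_x$. It gives the pole mass for $B=B^{\rm pol}(m^2)$ and the screening mass for $B=B^{\rm scr}(m^2)$.

Earlier results appear as limits.

- Dropping all loops gives $m^2=Z^2\hat m^2$ and $m^2=\kappa^2$, the tree-level structure of Refs. [2–4].
- Dropping only $Y$ gives $m^2=Z^2\bar m^2$, whose thermal terms are those in Table I of Ref. [7].
- For the $\rho$ meson, Eq. (14) gives $\Pi_T^{\rm scr}(0)=0$, as in Ref. [8]. For massless quarks and $\ell=1$, it gives the Debye value $\Pi_L^{\rm scr}(0)=N_cT^2/6$.
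- For $T\gg M_i,M_j$ and $\ell=1$, the tadpoles add $N_cg^2T^2/12$ to $\bar m^2$. This has the form $m_0^2(1-T^2/T_0^2)$ assumed for SU(3) in Ref. [4], with $T_0^2=-12m_0^2/(N_cg^2)$. At low temperature the quark loop produces no $T^2$ term.

### 1.4. SU(4) Configuration

With $v_c=\sigma_c/\sqrt2$, there are 28 further states.

| Pair | $b_+$ | $b_-$ | Upper sign | Lower sign |
|---|---|---|---|---|
| charm–light | $\sigma_c/\sqrt2+\sigma_x/2$ | $\sigma_c/\sqrt2-\sigma_x/2$ | $D,D_1$ | $D_0^*,D^*$ |
| charm–strange | $(\sigma_c+\sigma_y)/\sqrt2$ | $(\sigma_c-\sigma_y)/\sqrt2$ | $D_s,D_{s1}$ | $D_{s0}^*,D_s^*$ |
| charm–charm | $\sqrt2\sigma_c$ | $0$ | $\eta_c,\chi_{c1}$ | $\chi_{c0},J/\psi$ |

Equation (5) requires the term $g_1^2b_+^2$ for $a_1$, $f_{1S}$ and $\chi_{c1}$. It is absent from the SU(4) list of Ref. [4].

**Charmonium.** Curvature masses of charmonia are nearly independent of temperature [5,6]. Their explicit thermal terms involve $n(E)$ only for $E\ge M_c$, and the same holds for the $J/\psi$ pole mass. The screening mass of a bound $J/\psi$ instead involves $p=(M_c^2-m^2/4)^{1/2}$. By Eq. (B5), $\mathcal N(p)/\mathcal N(M_c)\ge\frac18e^{(M_c-p)/T}$. For illustration, $M_c=1.6$ GeV and $m=3.097$ GeV give $p\simeq0.40$ GeV. A curvature mass misses this exponentially larger term.

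**Relation to SU(3).** Write $w=w_3+v_c^2$ and $d=d_3v_c$. Charm enters the equations for light pairs only through $w$ and $d$. At equal $T$ and $\ell$, the light gap equations and the dispersion equations of $\pi,K,a_0,K_0^*$ and all noncharmed spin-1 mesons are therefore exactly those of SU(3), with

$$
m_0^2\to m_0^2+2\lambda_1v_c^2,\qquad m_1^2\to m_1^2+h_1v_c^2,\qquad\mathcal C\to\mathcal Cv_c .\tag{23}
$$

An analogous vacuum matching of the anomaly coupling appears in Ref. [3]. Only the isoscalar spin-0 states feel charm in a further way, through Eq. (6). In particular, every SU(4) vacuum fit of the masses just listed is reproduced by an SU(3) parameter set. Better agreement for these masses, as reported in Ref. [5], cannot be due to charm itself.

The matched parameters vary with $T$ only through $v_c$. Define

$$
\chi(v)=\big[m_0^2+2\epsilon_c+2\lambda_1w_3(0)+2(\lambda_1+\lambda_2)v^2-2N_cg^2I_{\rm vac}(g^2v^2)\big]v .
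$$

Then $\chi'(v_c(0))$ is the $c\bar c$ entry of the vacuum scalar curvature matrix. Suppose $\chi'\ge\chi_0>0$ between $v_c(0)$ and $v_c(T)$. Subtract Eq. (4) at the two temperatures, and use the mean value theorem and $n\le e^{-E/T}$. With $\delta$ denoting the change from the vacuum and $\mathrm K_1$ the modified Bessel function,

$$
\chi_0|\delta v_c|\le|\mathcal C\,\delta d_3|+2v_c|\lambda_1\delta w_3|+\frac{N_cg^2}{\pi^2}v_cM_cT\,\mathrm K_1(M_c/T).\tag{24}
$$

This gives a quantitative form to the weak influence of charm seen numerically in a purely mesonic model [18].

**Finite density.** For $g_V=0$, a common quark chemical potential $\mu$ induces no vector mean field. Equation (A2) then holds with the quark and antiquark distributions $n^\pm$ at the poles $\pm E$ in Eq. (7), and with their mean in Eq. (3). The spin-0 equations are otherwise unchanged. With $\nu_a=n^+(E_a)-n^-(E_a)$, the denominators given in Appendix B yield, at $q=0$ and inside the window,

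$$
B(\omega)-B(-\omega)=-\frac1{2\omega}\int\!\frac{d^3k}{(2\pi)^3}\frac{\nu_i-\nu_j}{\mathbf k^2+p^2}.\tag{25}
$$

For Fermi distributions, $\nu=\sinh(\mu/T)/[\cosh(\mu/T)+\cosh(E/T)]$. So $\nu_i>\nu_j$ when $\mu>0$ and $M_i<M_j$. If both poles lie in an interval $J$ as above, the pseudoscalar $i\bar j$ is heavier than its antiparticle, for instance $m_{\bar D}>m_D$. This Pauli splitting is known in the NJL model [19]. The curvature masses of Ref. [6] cannot show it.

## 2. Conclusions and Outlook

Equations (8)–(12) determine the one-quark-loop spectrum of the eLSM for any number of flavors, any quark masses, any temperature and any momentum. Their roots do not depend on field normalization, and the tree-level and curvature formulas are limits of them. Below threshold, parity fixes the order of pole and screening masses, and Eq. (20) gives their difference at low temperature.

The dispersion equations and Eqs. (15), (23) and (24) do not require a bound meson. The parity rule and Eq. (20) do. For $M_u\simeq0.3$ GeV, they apply to the lightest spin-0 states, and they apply to $D$ and $J/\psi$ only if $M_c$ is about 1.6 GeV or more. We claim no pole–screening order above threshold, or for nonlocal vertices, regulated thermal integrals or meson loops, where other orders have been reported [11,14]. In QCD, pion loops dominate at the lowest temperatures, so Eq. (20) describes the quark-loop contribution only.

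Natural next steps are a fit of the parameters to pole masses, a comparison with lattice screening masses [1], and finite density with $g_V\ne0$.

## Appendix A. Derivation of the Dispersion Equations

**Quark loop.** Integrating out the quarks adds

$$
-\frac{N_c}2\sum_{ij}\big\langle\mathrm{tr}\,[(\gamma\!\cdot\!k+M_i)\,W_{ij}(Q)\,(\gamma\!\cdot\!k'+M_j)\,W_{ji}(-Q)]\big\rangle\tag{A1}
$$

to the quadratic Lagrangian. Here $W=g(S+i\gamma_5P)-g_V\gamma^\mu(V_\mu-\gamma_5A_\mu)$ contains the fluctuating fields. We use dimensional regularization with anticommuting $\gamma_5$, together with

$$
2k\!\cdot\!k'=D_i+D_j+M_i^2+M_j^2-s,\qquad\langle D_j\rangle=-I_i,\qquad\langle D_i\rangle=-I_j .
$$

The coefficients in the $(P,A)$ sector are

$$
\begin{aligned}
|P|^2:&\quad N_cg^2\big[I_i+I_j+(s-M_-^2)B\big],\\
A_\mu^*P:&\quad iN_cgg_V\langle M_+Q^\mu-M_-K^\mu\rangle,\\
A^*_\mu A_\nu:&\quad g_V^2\Pi^{\mu\nu},\quad\Pi^{\mu\nu}=N_c\big\{Q^\mu Q^\nu B-\langle K^\mu K^\nu\rangle-g^{\mu\nu}[I_i+I_j+(s-M_+^2)B]\big\}.
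\end{aligned}\tag{A2}
$$

The $(S,V)$ traces follow from $M_j\to-M_j$ and $(P,A)\to(S,-iV)$. The same substitution, with $b_+\to b_-$, relates the tree-level kinetic terms $|\partial P-g_1b_+A|^2$ and $|\partial S+ig_1b_-V|^2$. It therefore suffices to treat the upper sign, which we omit on $b,\kappa,Y,Z,\gamma,\Delta,\bar m$. If $b_-=0$, then $\langle K^\mu\rangle=0$ and $S$ decouples, in agreement with Eq. (11).

Now $K\cdot Q=D_i-D_j+M_+M_-$, and odd moments of a single propagator vanish at zero density. Hence

$$
\langle K\!\cdot\!Q\rangle=I_i-I_j+M_+M_-B,\qquad
\langle K^\mu K\!\cdot\!Q\rangle=M_+M_-\langle K^\mu\rangle-(I_i+I_j)Q^\mu .\tag{A3}
$$

These give the Ward identities

$$
\Pi^{\mu\nu}Q_\nu=N_cM_+\langle M_+Q^\mu-M_-K^\mu\rangle,\qquad Q\Pi Q=b^2Y .\tag{A4}
$$

The terms (A2) therefore sum to $\hat A^*_\mu\Pi^{\mu\nu}\hat A_\nu+(\hat m^2-\bar m^2)|P|^2$, with $\hat A_\mu=g_VA_\mu-\partial_\mu P/b$.

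For the matter parts, we also have $K_1^2+K_2^2+(K\cdot N)^2/s=(K\cdot Q)^2/s-K^2$ and $K^2=2D_i+2D_j+M_+^2+M_-^2-s$. With Eq. (A3), this gives

$$
2\Pi_T+\Pi_L=-N_c(s-M_+^2)\Big(2+\frac{M_-^2}s\Big)B+(\text{terms depending on }Q\text{ only through }s).\tag{A5}
$$

**Helicity 0.** Put $P=b\theta$ and $A_\mu=-i(aQ_\mu+a'N_\mu)$. Define $\Pi_Q=b^2Y/s$ and $\Pi_X=N\Pi Q/s$. By Eq. (A4), $g_V\Pi_X=-M_+M_-\xi/s$. Shift $a=\tilde a+g_1b^2\theta/\kappa^2$ and put $\zeta=\theta-g_Va=\gamma\theta-g_V\tilde a$. The full quadratic form is

$$
\frac{\mathcal L_2}s=b^2\Big(\frac1{Z^2}-\frac{\bar m^2}s\Big)|\theta|^2+\kappa^2|\tilde a|^2+\Pi_Q|\zeta|^2+f_L|a'|^2-2g_V\Pi_X\,\mathrm{Re}(a'^*\zeta).
$$

The coefficient of $|\tilde a|^2$ is $\kappa^2\Delta$. Eliminating $\tilde a$ leaves

$$
\frac{b^2f_0}s|\theta|^2+\Big(f_L-\frac{g_V^4\Pi_X^2}{\kappa^2\Delta}\Big)|a'|^2-\frac{2\gamma g_V\Pi_X}\Delta\,\mathrm{Re}(a'^*\theta).
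$$

Setting its determinant to zero gives Eq. (9). For $i=j$ we have $\Pi_X=0$, and adding Eq. (6) gives Eq. (10).

**Helicity $\pm1$.** The only trace connecting the two sectors is $\mathrm{tr}[\gamma\!\cdot\!k\,\gamma^\mu\,\gamma\!\cdot\!k'\,\gamma^\nu\gamma_5]$. Up to a conventional sign, it contributes $iN_cg_V^2\varepsilon^{\alpha\mu\beta\nu}Q_\alpha\langle K_\beta\rangle A_\nu^*V_\mu$ and the conjugate term. Rotational symmetry gives $s\langle K^\mu\rangle=\langle K\cdot Q\rangle Q^\mu-\langle K\cdot N\rangle N^\mu$. The mixing thus acts only in the transverse plane, with eigenvalues $\pm g_V\xi$. The diagonal entries are $f_T^\pm$, which proves Eq. (8).

**Renormalization.** The divergence of $\Pi^{\mu\nu}$ is proportional to $M_\pm^2g^{\mu\nu}-\frac23(sg^{\mu\nu}-Q^\mu Q^\nu)$. That of $\bar m_\pm^2$ is proportional to $v_i^2\mp v_iv_j+v_j^2$. These are the quadratic parts of $\mathrm{Tr}|\partial\Phi-ig_V(L\Phi-\Phi R)|^2$, $\mathrm{Tr}(L_{\mu\nu}^2+R_{\mu\nu}^2)$ and $\mathrm{Tr}(\Phi^\dagger\Phi)^2$. They, and any change of $\Lambda$, are absorbed in the couplings and field normalizations of Eq. (1). The roots are unchanged.

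## Appendix B. Comparison of the Two Loop Functions

**Proof of Eq. (17).** The vacuum parts cancel in $\delta B$. Put $F(E^2)=n(E)/E$, so that $F>0$ and $F'<0$.

At rest, the denominators in Eq. (7) are $D_j=2\omega(e_i\mp E_i)$ and $D_i=2\omega(e_j\pm E_j)$. Since $E_a^2-e_a^2=k^2+p^2$, where now $k=|\mathbf k|$,

$$
B^{\rm pol}_{\rm mat}=-\frac1{4\pi^2\sqrt s}\sum_{a=i,j}e_a\int_0^\infty\!dk\,\frac{k^2}{k^2+p^2}F(k^2+p^2+e_a^2).\tag{B1}
$$

In Eq. (14), $M_x^2=p^2+y^2$ with $y=x\sqrt s-e_j$. An integration by parts gives $I'_{\rm mat}=(4\pi^2)^{-1}\int_0^\infty dk\,F$, so

$$
B^{\rm scr}_{\rm mat}=-\frac1{4\pi^2\sqrt s}\int_{-e_j}^{e_i}\!dy\int_0^\infty\!dk\,F(k^2+p^2+y^2).\tag{B2}
$$

Hence $4\pi^2\sqrt s\,\delta B=G(e_i)+G(e_j)$, with the odd function

$$
G(e)=\int_0^e\!dy\int_0^\infty\!dk\,F(k^2+p^2+y^2)-e\int_0^\infty\!dk\,\frac{k^2F(k^2+p^2+e^2)}{k^2+p^2}.
$$

At fixed $p$,

$$
G'(e)=\int_0^\infty\!dk\,\frac{p^2F-2e^2k^2F'}{k^2+p^2}>0 .\tag{B3}
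$$

Since $e_i+e_j>0$, we get $G(e_i)+G(e_j)=G(e_i)-G(-e_j)>0$, even if one $e_a$ is negative. Polar coordinates in the $(k,y)$ plane give $G(\infty)=\frac\pi2\mathcal N(p)$. This proves both bounds.

**Proof of Eq. (20).** The condition $s>|M_i^2-M_j^2|$ means $e_i,e_j>0$. The region $y>e_a$ lies outside the circle $k^2+y^2=e_a^2$, and $k^2/(k^2+p^2)\le k/(2p)$. These two facts bound the two terms of $G(\infty)-G(e_a)$, and give

$$
0<\mathcal N(p)-4\pi\sqrt s\,\delta B\le\sum_a\Big(\frac12+\frac{e_a}{2\pi p}\Big)\mathcal N(M_a).\tag{B4}
$$

For $t\ge0$ and all $\ell\in[0,1]$, Eq. (2) implies

$$
e^{-3t/T}\le n(E+t)/n(E)\le8e^{-t/T}.\tag{B5}
$$

Since $M_a>p$, the right side of Eq. (B4) is exponentially small relative to $\mathcal N(p)$. Thus $\delta B$ saturates the upper bound in Eq. (17).

For spin 1 we also need $\langle K_1^2\rangle_{\rm mat}$. At rest it is Eq. (B1) with an extra factor $4k^2/3$, so it is $O(\mathcal N(M_i)+\mathcal N(M_j))$. In the static case, extending the $y$ integral to the whole line and using Eq. (B5) gives

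$$
|\langle K_1^2\rangle^{\rm scr}_{\rm mat}|\le\frac1{2\pi\sqrt s}\int_p^\infty(E^2-p^2)\,n\,dE=O(T)\,\mathcal N(p).
$$

Therefore $f_1^{\rm pol}-f_T^{\rm scr}=N_cg_V^2[s-M_\pm^2+O(T)]\,\delta B$. Equation (19) then gives $f_1^{\rm pol}-f_L^{\rm scr}$, and Eq. (18) covers spin 0.

Near $s=m^2$, all matter parts and their derivatives are exponentially small. By the implicit function theorem, so are the shifts of the condensates and of both roots. Equation (B5) gives $|\partial_p\ln\mathcal N|\le3/T$, so $p$ may be given its vacuum value. Finally, the mean value theorem gives

$$
m_{\rm scr}^2-m_{\rm pol}^2=\frac{(f^{\rm pol}-f^{\rm scr})(m_{\rm scr}^2)}{\partial_sf^{\rm pol}(\tilde s)}
$$

for some $\tilde s$ between the roots. The denominator equals $1/\mathcal Z$ up to exponentially small terms, which proves Eq. (20).

## References

1. Bazavov, A.; Karsch, F.; Maezawa, Y.; Mukherjee, S.; Petreczky, P. *Phys. Rev. D* **2015**, 91, 054503. Bazavov, A.; et al. *Phys. Rev. D* **2019**, 100, 094510.
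2. Parganlija, D.; Kovács, P.; Wolf, G.; Giacosa, F.; Rischke, D.H. *Phys. Rev. D* **2013**, 87, 014011.
3. Eshraim, W.I.; Giacosa, F.; Rischke, D.H. *Eur. Phys. J. A* **2015**, 51, 112.
4. Tawfik, A.N.; Ahmadov, A.I.; Friesen, A.; Kalinovsky, Y.; Aparin, A.; Hanafy, M. *Particles* **2025**, 8, 9; arXiv:2502.01644.
5. Friesen, A.; et al. *Phys. Rev. C* **2026**, 114, 015207; arXiv:2512.22198.
6. Rfeek, N.M.; et al. arXiv:2609.26817.
7. Kovács, P.; Szép, Zs.; Wolf, Gy. *Phys. Rev. D* **2016**, 93, 114014; arXiv:1601.05291.
8. Kovács, Gy.; Kovács, P.; Szép, Zs. *Phys. Rev. D* **2021**, 104, 056013; arXiv:2105.12689.
9. Florkowski, W.; Friman, B.L. *Acta Phys. Polon. B* **1994**, 25, 49.
10. Ishii, M.; Sasaki, T.; Kashiwa, K.; Kouno, H.; Yahiro, M. *Phys. Rev. D* **2014**, 89, 071901.
11. Ishii, M.; Kouno, H.; Yahiro, M. *Phys. Rev. D* **2017**, 95, 114022.
12. *A model consistent with LQCD data on ρ-meson screening mass*, arXiv:2103.01512.
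13. Klimt, S.; Lutz, M.; Vogl, U.; Weise, W. *Nucl. Phys. A* **1990**, 516, 429.
14. Radzhabov, A.E.; Shang, X.L. arXiv:2604.06275.
15. Pisarski, R.D.; Tytgat, M. *Phys. Rev. D* **1996**, 54, R2989. Son, D.T.; Stephanov, M.A. *Phys. Rev. D* **2002**, 66, 076011.
16. Domokos, S.K.; Harvey, J.A. *Phys. Rev. Lett.* **2007**, 99, 141602. Harada, M.; Sasaki, C. arXiv:1003.0331.
17. Lüscher, M. *Commun. Math. Phys.* **1986**, 104, 177.
18. Röder, D.; Ruppert, J.; Rischke, D.H. *Phys. Rev. D* **2003**, 68, 016003.
19. Blaschke, D.; Costa, P.; Kalinovsky, Yu.L. *Phys. Rev. D* **2012**, 85, 034005.
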